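\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{A Short Proof for the Congruency-Constrained Matroid Base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose the $n$ elements of a rank-$r$ matroid carry labels from an abelian group of order $m$, and we want a base with a prescribed label sum. Liu and Xu found one in $\tilde O(2^{4m}nr^{5/6})$ time for certain groups, and for all groups under a conjecture of Schrijver and Seymour. Their key theorem says that if a solution exists, then one lies within $m-1$ exchanges of any base. Liu, Oki and Xu recently proved this unconditionally. We give a simpler proof, made of two short lemmas, that uses no matroid minors and quotes no result from additive combinatorics. The same two lemmas give the weighted version. We also obtain running time $O(2^{4m}n)$ by elementary means.
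\end{abstract}

\section{Introduction}

Finding a matroid base of an exactly prescribed weight is a problem that goes back to Papadimitriou and Yannakakis \cite{PY}. For matroids given by an independence oracle it has no pseudopolynomial algorithm \cite{DKS}. Liu and Xu \cite{LX} proposed to prescribe the weight only modulo $m$ or, more generally, in a finite abelian group $G$. A base is a \emph{$g$-base} if its labels add up to $g$.

\begin{problem}[Group-Constrained Matroid Base (GCMB)]
The input is a matroid $M$ on a ground set $E$, a labeling $\ell:E\to G$ and a target $g\in G$. Output a $g$-base, or report that there is none.
\end{problem}

Liu and Xu approached the problem through the following property.

\begin{definition}[\cite{LX}]
The group $G$ is \textbf{$k$-close} if, in every $G$-labeled matroid that has a $g$-base, each base $A$ admits a $g$-base $B$ with $|A\setminus B|\le k$.
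\end{definition}

They proved that $G$ is $(|G|-1)$-close if a conjecture of Schrijver and Seymour \cite{SS} holds for $G$ and its subgroups, and deduced an $\tilde O(2^{4|G|}nr^{5/6})$ algorithm for GCMB. By work of DeVos, Goddyn and Mohar \cite{DGM}, this covers cyclic groups of prime power order and groups whose order is a product of two primes.

H\"orsch et al.\ \cite{HIMOS} conjectured a generalization in which the label sum has to avoid a finite set $F$. Garamv\"olgyi et al.\ \cite{GMOSY} proved it for sparse paving matroids and for $|F|\le4$. Chen and Bhardwaj independently proved it for representable matroids (see the account in \cite{LOX}). Finally, Liu, Oki and Xu \cite{LOX} proved it for all matroids, even with weights.

The proof in \cite{LOX} is the simplest one we know of. It passes to a minor made of two disjoint bases, in which $B$ is the unique solution, and shows that all label classes of this minor are independent. It then contracts the elements of $B$ one at a time. In each contraction it exhibits a sumset with a uniquely represented element and applies the Kemperman--Scherk theorem \cite{Kem,Sch}. The resulting bounds are added up by tracking the rank of every label class through the contractions. Weights require two more lemmas about the heaviest elements of circuits.

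\paragraph{Our Contribution.}
We give a short, self-contained proof that every finite abelian group is $(|G|-1)$-close (Theorem~\ref{thm:close}). It has two steps.
\begin{enumerate}
\item For \emph{any} two bases $A$ and $B$, one greedy scan per label produces $|A\setminus B|$ moves of the form ``replace $b\in B$ by an element of $A$ with label $h$''. Moves at different elements $b$ can always be combined (Lemma~\ref{lem:exchange}).
\item If no nonempty combination of moves preserves the label sum, then the combinations produce more sums than there are moves (Lemma~\ref{lem:sums}).
\end{enumerate}
The main saving is in the first step. We split only $A\setminus B$ into label classes. These are independent from the outset, so counting the moves needs no uniqueness or optimality of $B$. This removes the reduction to a minor, the contractions, the independence lemma and all arguments about circuits. Weights only affect the order of the scan, so the full proximity theorem of \cite{LOX} follows too (Theorem~\ref{thm:strong}). The second step is a direct induction that takes the place of the appeals to Kemperman--Scherk.

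As a consequence, GCMB can be solved in $O(2^{4|G|}n)$ time for every finite abelian group (Corollary~\ref{cor:main}). This contains the result of \cite{LX}, and it does not depend on a fast matroid intersection algorithm.

Several ideas are borrowed. The plan of ordering $B$ and recording which label classes span each element over its predecessors is that of \cite{LOX}, in the spirit of \cite{SS}; our sets $S_b$ play the role of their sets $H_i$. The statement of Lemma~\ref{lem:sums} is the known many-summand form of Scherk's theorem \cite{Sch}, and our proof of it adapts Davenport's transform \cite{Dav}. Enumerating nearby signatures is due to \cite{LX}. Lemma~\ref{lem:step} is the classical augmenting path method for matroid intersection \cite{Law}, specialized to a partition into $|G|$ classes.

\paragraph{Overview.}
Section~\ref{sec:prelim} lists the matroid facts we use. Section~\ref{sec:alg} derives the algorithm from closeness. Section~\ref{sec:close}, which can be read independently of it, proves closeness. Section~\ref{sec:strong} adds weights.

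\paragraph{Notation.}
The matroid $M$ has $n\ge1$ elements and rank $r$. We write $\ell(X):=\sum_{e\in X}\ell(e)$ for $X\subseteq E$. The set of elements with label $h$ is $E(h)$, and the set of those with a label in $H\subseteq G$ is $E(H)$. The distance between two bases is $d(A,B):=|A\setminus B|$.

\section{Preliminaries}\label{sec:prelim}

Let $\rk$ and $\cl$ denote rank and closure in $M$. A set $X$ \emph{spans} $e$ if $e\in\cl(X)$. The proof of closeness uses two facts, both immediate from the definitions.
\begin{enumerate}
\item[(M1)] If $X\subseteq E$ is linearly ordered, then exactly $|X|-\rk(X)$ of its elements are spanned by their predecessors in $X$. Indeed, as we scan $X$, each of the other elements raises the rank by one.
\item[(M2)] If $D$ is a base and $X$ spans $b\in D$, then $D-b+a$ is a base for some $a\in X\setminus(D-b)$. Indeed, $D-b$ does not span $b$, so it fails to span some $a\in X$.
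\end{enumerate}

The algorithm also uses the \emph{fundamental circuit} of an element $e$ outside a base $D$, that is, the unique circuit $C\subseteq D+e$. For every $f\in C-e$ the set $D-f+e$ is a base, and a set $I\subseteq D$ spans $e$ if and only if $C\subseteq I+e$.

As noted in \cite{LX}, the bound $|G|-1$ cannot be lowered for $G=\Z_m$. Take the direct sum of $m-1$ parallel pairs, each labeled $0$ and $1$. Its only $0$-base is at distance $m-1$ from the base of all ones.

\section{An algorithm for GCMB}\label{sec:alg}

Let $m:=|G|$. As in \cite{LX}, independence queries and group operations have unit cost. The \emph{signature} of a base $D$ is the vector $\sigma(D)\in\Z^G$ with $\sigma(D)_h=|D\cap E(h)|$. It determines $\ell(D)$. The following lemma moves a base one step towards a desired signature.

\begin{lemma}\label{lem:step}
Let $D$ be a base, and let $y\in\Z_{\ge0}^G$ satisfy $\sum_h y_h=r$ and $y\ne\sigma(D)$. In $O(m(m+n))$ time we can either find a base $D'$ with $\|\sigma(D')-y\|_1=\|\sigma(D)-y\|_1-2$, or conclude that no base has signature $y$.
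\end{lemma}
\begin{proof}
Let $x:=\sigma(D)$ and $H_0:=\{h\mid x_h\le y_h\}$. For $i\ge0$ put
\[
K_i:=\cl(D\cap E(H_i)),\qquad H_{i+1}:=\{h\in H_i\mid E(h)\subseteq K_i\}.
\]
Within $m$ steps the sets $H_i$ stabilize at some $H$. Fix a label $h$ with $x_h<y_h$. If $h\in H$, then $\rk(E(H))=\sum_{k\in H}x_k<\sum_{k\in H}y_k$, so no base has signature $y$.

Otherwise $h\in H_i\setminus H_{i+1}$ for some $i$. Choose $e\in E(h)\setminus K_i$. Then $e\notin D$, and its fundamental circuit contains some $f\in D\setminus E(H_i)$. Replace $D$ by $D-f+e$. If $i>0$, then $e\in K_{i-1}$, so this circuit lies inside $E(H_{i-1})$. Hence $\ell(f)\in H_{i-1}\setminus H_i$, and $K_j=\cl(D\cap E(H_j))$ remains true for all $j<i$. We may therefore repeat the exchange with $(\ell(f),i-1)$ in place of $(h,i)$.

The last exchange, at level $0$, removes an element whose label is outside $H_0$. In total, one coordinate of $x$ that was too small rises by one, and one that was too large drops by one. Each level and each exchange takes $O(m+n)$ time.
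\end{proof}

\begin{theorem}\label{thm:alg}
If $G$ is $(m-1)$-close, then GCMB can be solved in $O(2^{4m}n)$ time.
\end{theorem}
\begin{proof}
Find a base $A$ greedily. If there is a $g$-base, then there is one with signature $\sigma(A)+z$, where $\|z\|_1\le 2m$. The number of such integer vectors $z$ is at most
\[
\sum_{z\in\Z^G}2^{\,2m-\|z\|_1}=4^m\cdot3^m=12^m.
\]
List them, and keep those with $\sum_hz_h=0$, $\ell(A)+\sum_h z_h\cdot h=g$ and $y:=\sigma(A)+z\ge0$. For each of these, start from $A$ and apply Lemma~\ref{lem:step} at most $m$ times. This finds a base with signature $y$, which is a $g$-base, or shows that $y$ is not a signature. The total time is $12^m m^{O(1)}n=O(2^{4m}n)$.
\end{proof}

For the original bound $\tilde O(2^{4m}nr^{5/6})$, Lemma~\ref{lem:step} can be skipped. As in \cite{LX}, one tests each $y$ by intersecting $M$ with the partition matroid that has classes $E(h)$ and capacities $y_h$, using Blikstad's $\tilde O(nr^{5/6})$-query matroid intersection algorithm \cite{Bli}.

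\section{$k$-closeness}\label{sec:close}

Given a finite family of finite subsets of an abelian group, a \emph{selection} picks at most one element from each set. Its \emph{sum} is the sum of the picked elements. The empty selection has sum $0$.

\subsection{From bases to selections}

\begin{lemma}\label{lem:exchange}
Let $A$ and $B$ be bases, and let $A\cup B$ be linearly ordered so that no element of $A$ is spanned by its predecessors. Then there are sets $S_b\subseteq G$, for $b\in B\setminus A$, such that
\begin{enumerate}
\item[(i)] $\sum_b|S_b|=d(A,B)$;
\item[(ii)] if a nonempty selection has sum $s$, then some base with label $\ell(B)+s$ is closer to $A$ than $B$ is. It is obtained from $B$ by exchanging elements for earlier ones.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_h:=(A\setminus B)\cap E(h)$, and define
\[
S_b:=\{h-\ell(b)\mid h\in G,\ b\text{ is spanned by its predecessors in }B\cup A_h\}.
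\]
The set $B\cup A_h$ has size $r+|A_h|$ and rank $r$. By (M1), exactly $|A_h|$ of its elements are spanned by their predecessors in it, and by assumption they all lie in $B\setminus A$. Summing over $h$ gives (i).

For (ii), start from $B$ and treat the elements $b$ whose sets the selection uses, from last to first. Say it picks $h-\ell(b)$ from $S_b$. When we reach $b$, the current base still contains $b$ and all its predecessors in $B$. So (M2), applied to the predecessors of $b$ in $B\cup A_h$, lets us exchange $b$ for an earlier element of $A_h$. This adds $h-\ell(b)$ to the label and lowers the distance to $A$ by one.
\end{proof}

\subsection{Counting sums}

\begin{lemma}[cf.\ Scherk \cite{Sch}]\label{lem:sums}
Let $\Sigma$ be the set of sums of all selections from $S_1,\dots,S_t$. If only the empty selection has sum $0$, then $|\Sigma|>|S_1|+\dots+|S_t|$.
\end{lemma}
\begin{proof}
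We use induction on $\sum_i|S_i|$. The claim is clear if all sets are empty, so assume $S_1\neq\emptyset$. The nonempty selections have only $|\Sigma|-1$ different sums, while $|S_1+\Sigma|\ge|\Sigma|$. Hence some $u\in S_1+\Sigma$ is not the sum of a nonempty selection. Delete from $S_1$ the nonempty set
\[
X:=\{x\in S_1\mid u-x\in\Sigma\}.
\]
By induction, it suffices to show that the $|X|$ sums $u-x$, for $x\in X$, all disappear from $\Sigma$. Suppose a remaining selection has sum $u-x$. If it picks nothing from the first set, then adding $x$ gives a nonempty selection with sum $u$, contrary to the choice of $u$. If it picks $s\in S_1\setminus X$, then replacing $s$ by $x$ shows that $u-s\in\Sigma$, contrary to $s\notin X$.
\end{proof}

\begin{theorem}\label{thm:close}
Every finite abelian group $G$ is $(|G|-1)$-close.
\end{theorem}
\begin{proof}
Let $A$ be a base and let $B$ be a $g$-base closest to $A$. Apply Lemma~\ref{lem:exchange} with any order that lists $A$ first. By (ii) and the choice of $B$, no nonempty selection has sum $0$. By (i) and Lemma~\ref{lem:sums}, $d(A,B)<|\Sigma|\le|G|$.
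\end{proof}

Combining this with Theorem~\ref{thm:alg} gives the algorithmic result.

\begin{corollary}\label{cor:main}
For every finite abelian group $G$, GCMB can be solved in $O(2^{4|G|}n)$ time. In particular, for every modulus $m$, a base with label sum congruent to $g$ modulo $m$ can be found in $O(2^{4m}n)$ time whenever one exists.
\end{corollary}

\section{Strong $k$-closeness}\label{sec:strong}

Now let $w:E\to\R$ be a weight function. Liu and Xu call $G$ \emph{strongly $k$-close} if every minimum weight base is within distance $k$ of a minimum weight $g$-base, whenever a $g$-base exists. They conjectured that $k=|G|-1$ always works. This is the case $F=G\setminus\{g\}$ of the next theorem, which follows from the same two lemmas with a different order.

\begin{theorem}[Liu, Oki and Xu \cite{LOX}]\label{thm:strong}
Let $G$ be any abelian group, let $F\subseteq G$ be finite, and let $A$ be a minimum weight base. If there are bases with label outside $F$, then one of minimum weight among them is within distance $|F|$ of $A$.
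\end{theorem}
\begin{proof}
Among the lightest bases with label outside $F$, let $B$ be closest to $A$. Order $A\cup B$ by increasing weight, putting elements of $A$ first in case of ties. No $a\in A$ is spanned by its predecessors. Otherwise (M2) would exchange $a$ for a predecessor outside $A$, which is strictly lighter, contradicting the minimality of $w(A)$.

So Lemma~\ref{lem:exchange} applies. The bases it provides are closer to $A$ than $B$ is and no heavier than $B$, so their labels lie in $F$. Thus $\ell(B)+s\in F$ for the sum $s$ of every nonempty selection. In particular, no such $s$ is $0$, and Lemma~\ref{lem:sums} gives $d(A,B)\le|\Sigma|-1\le|F|$.
\end{proof}

\end{document}
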